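\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cyc}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Squashable transformations with simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct ergodic infinite measure preserving transformations which all
have the same simple spectrum, and whose dilation groups are all the closed
subgroups of the positive reals. Thus a squashable transformation can have
spectral multiplicity one, and squashability is not a spectral property even
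in that case. This answers two questions of Danilenko. We give applications
to Poisson suspensions and obtain mixing stable processes with simple spectrum.
\end{abstract}

\maketitle

\section{Introduction}

An infinite invariant measure has no preferred normalization, and the dynamics
does not always supply one: an ergodic transformation may commute with a map
which multiplies the measure by a constant other than $1$. It is then called
squashable, and the constants which occur form its dilation group. The
phenomenon goes back to Hajian, Ito and Kakutani \cite{HIK}. An ergodic
Maharam extension \cite{Mah} admits every dilation, and Aaronson \cite{Aa87}
realized many other groups (see also \cite{ALV}).

On the other hand, weakly rationally ergodic transformations are not
squashable \cite{Aa77}. Neither are transformations of rank one
\cite{BSSSW,Dan} or of balanced finite rank \cite{Dan}, which have finite
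spectral multiplicity. Danilenko \cite[Section 7, Problem 3]{Dan} asked, for
ergodic actions of Abelian groups, whether squashability is a spectral
property, and whether a squashable action can have spectrum of finite
multiplicity. If infinite multiplicity is allowed, a negative answer to the
first question can be read from known results: the $K$ Maharam extension of
Kosloff \cite{Kos} and an aperiodic null recurrent Markov shift both have
countable Lebesgue spectrum \cite{Par}. This leaves finite multiplicity
untouched. When the spectrum is simple, every commuting map acts on $L^2$ as a
function of the Koopman operator, so one might expect the spectrum to decide.

We settle both questions, with actions of $\Z$ of multiplicity one. Theorem
\ref{thm:main} provides a single Rajchman measure $\sigma$ such that every
closed subgroup of $\R_+^*$ is the dilation group of a conservative ergodic
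transformation with simple spectrum of type $\sigma$. One of these
transformations admits every dilation, and another is not squashable.

The examples are extensions of a Maharam extension. The fibre over a point
consists of quadratic forms over $\F$ whose polar form is prescribed as a
function of the real coordinate. This function enters the multiplication of
$L^\infty$ but is invisible to the Koopman operator (Proposition
\ref{prop:iso}). Translations of the real coordinate therefore always act as
unitary operators, whereas they come from point maps only when they respect
the polar form (Proposition \ref{prop:maps}). The main work is to show that
these unitary operators are functions of the Koopman operator and that the
spectrum is simple (Theorem \ref{thm:simple}).

Several ingredients are classical. We use a fibred version of the
$(C,F)$-construction (see \cite{Dan}), and the approximation by cyclic
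subspaces of Katok and Stepin \cite{KS}. Our averages along lacunary
frequencies are like those which separate Riesz products \cite{Pey}. The
comparison of a linear action with an affine one is in the spirit of Sunada's
method \cite{Sun}. Tensor powers are handled with polynomial limits, as in
Ageev \cite{Age}; Danilenko and Ryzhikov \cite{DR} obtained simple spectrum of
the Fock exponential for a rank one transformation of zero type.

In the last section we pass to finite measure, with the help of results of Roy
\cite{Roy09}. We get mixing Poisson suspensions with a common simple spectrum
which remember their intensity exactly modulo a prescribed closed group. We
also get mixing symmetric $\alpha$-stable processes with simple spectrum, one
for each $0<\alpha<2$, all isomorphic to each other.

\section{Preliminaries}

\subsection{Dilations}

Let $T$ be a conservative ergodic automorphism of a standard, infinite,
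$\sigma$-finite measure space $(X,\mu)$. It is \emph{squashable} if some
nonsingular map commuting with $T$, invertible or not, fails to preserve
$\mu$. If a commuting map $S$ is invertible, ergodicity gives a constant $c>0$
with $\mu(SA)=c\mu(A)$ for all $A$, the \emph{dilation} of $S$. These
constants form the group $\Delta(T)$.

We write $UF=F\circ T^{-1}$ for $F\in L^2(\mu)$. The transformation is of
\emph{zero type} if $U^n\to0$ weakly, that is, if its maximal spectral type is
a Rajchman measure.

\subsection{Cyclic subspaces}

We denote by $\sigma_F$ the spectral measure of $F$ and by $\Cyc(F)$ the
closed span of the $U^nF$, $n\in\Z$. Recall that $U$ has simple spectrum if
and only if its commutant is Abelian.

\begin{lem}\label{lem:KS}
If the orthogonal projections $P_k$ onto a sequence of cyclic subspaces tend
strongly to the identity, then $U$ has simple spectrum.
\end{lem}

\begin{proof}
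Let $A$ and $A'$ commute with $U$. The restriction of $U$ to a cyclic subspace
has an Abelian commutant, so $P_kAP_k$ and $P_kA'P_k$ commute. Now let
$k\to\infty$.
\end{proof}

\section{A family of spectrally isomorphic transformations}

The spaces $E_j$ below are finite dimensional vector spaces over $\F$. If $B$
is an alternating bilinear form on such a space $E$, a \emph{quadratic form
with polar form $B$} is a map $q:E\to\F$ such that
\[
q(\chi+\chi')=q(\chi)+q(\chi')+B(\chi,\chi').
\]
Such forms exist, and they make up a coset of the dual $E^*$. Hence the
functions $q\mapsto(-1)^{q(\chi)}$, $\chi\in E$, are an orthonormal basis for
the uniform probability on this coset.

\subsection{Columns}

Put $E_1=\F^2$ and $h_1=1$. The $j$-th \emph{step} of the construction
consists of:
\begin{itemize}
\item a space $E_{j+1}$ and a linear map $\pi_j:E_{j+1}\to E_j$;
\item a finite set $C_j$ of \emph{digits}, each of the form $c=10h_j\bar c$ or
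$c=10h_j\bar c+1$, where the $\bar c$ are distinct positive integers forming a
set $\bar C_j$;
\item a positive probability vector $p$ on $C_j$, for which we write
$t(c)=-\log p(c)$;
\item for each $c\in C_j$, a form $\ell_c\in E_j^*$ and a linear map
$\varphi_c:E_j\to E_{j+1}$ with $\pi_j\varphi_c=\mathrm{id}$.
\end{itemize}
We set $h_{j+1}=10\max C_j$ and $I_j=\{-h_j,\dots,h_j\}$. These data are
chosen once and for all in Section \ref{sub:steps}.

The parameter of our family is a Borel function $u:\R\to\F$. Put
$B_1(m)=u(m)\det$, an alternating form on $E_1$ for each $m\in\R$. The steps
will provide alternating forms $B_j(m)$ on $E_j$, Borel in $m$, such that
\begin{equation}\label{eq:forms}
B_{j+1}(m)(\varphi_c\chi,\varphi_c\chi')=B_j(m+t(c))(\chi,\chi'),
\qquad c\in C_j.
\end{equation}

Let $X_j$ be the set of sequences $(c_i,m_i,q_i)_{i\ge j}$, where $c_i\in C_i$,
$m_i\in\R$, $q_i$ is a quadratic form with polar form $B_i(m_i)$, and
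\[
m_i=m_{i+1}+t(c_i),\qquad q_i=q_{i+1}\circ\varphi_{c_i}+\ell_{c_i}.
\]
We define a measure on $X_j$ as follows. The variables $m_j,c_j,c_{j+1},\dots$
have the product distribution $e^m\,dm\otimes p\otimes p\otimes\cdots$ and,
given these, each $q_i$ is uniformly distributed. This is consistent, by
\eqref{eq:forms} and the injectivity of $\varphi_c$.

Since $p(c_j)e^{m_j}=e^{m_{j+1}}$, forgetting $(m_j,q_j)$ identifies $X_j$
with $C_j\times X_{j+1}$, where $C_j$ carries the counting measure. The
\emph{column} $K_j=I_j\times X_j$ is thus embedded in $K_{j+1}$, in a measure
preserving way, by
\[
\bigl(n,(c_i,m_i,q_i)_{i\ge j}\bigr)\longmapsto
\bigl(n+c_j,(c_i,m_i,q_i)_{i>j}\bigr).
\]
Let $(X,\mu)$ be the increasing union of the columns. The map which adds $1$
to $n$ is an automorphism $T$ of $(X,\mu)$. We write $X^u$ and $T_u$ when $u$
matters, and we identify $X_j$ with the level $\{0\}\times X_j$.

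Forgetting the forms $q_i$ gives a $\sigma$-finite factor $M$. Forgetting the
$m_i$ as well gives a nonsingular factor $(Y,T_Y)$, with columns
$I_j\times Y_j$ where $Y_j=\prod_{i\ge j}C_i$. Neither factor depends on $u$,
and $M$ is the Maharam extension of $Y$. Adding $t$ to every $m_i$ defines an
automorphism $Q_t$ of $M$ which commutes with $T$ and has dilation $e^t$.

\subsection{The Koopman operator}

For $f\in L^2(\R)$ and $\chi\in E_j$, put
\[
[f,\chi]_j=e^{-m_j/2}f(m_j)(-1)^{q_j(\chi)}\ \text{ on }X_j,
\qquad [f,\chi]_j=0\ \text{ elsewhere}.
\]
This function has norm $\|f\|$. Define the orthogonal sums
\[
\D_j(\chi)=\bigoplus_{n\in I_j}U^n[L^2(\R),\chi]_j,\qquad
\D_j=\bigoplus_{\chi\in E_j}\D_j(\chi).
\]
Then $\D_j$ consists of the $L^2$ functions supported on $K_j$ which depend
only on $(n,m_j,q_j)$. These spaces increase and their union $\D$ is dense.
With $\tau_tf=f(\cdot+t)$, we have
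\begin{equation}\label{eq:refine}
[f,\chi]_j=\sum_{c\in C_j}\sqrt{p(c)}\,(-1)^{\ell_c(\chi)}\,
U^c[\tau_{t(c)}f,\varphi_c\chi]_{j+1}.
\end{equation}
The function $u$ does not appear in this formula. So, for two parameters $u$
and $v$, matching the functions with the same symbol $U^n[f,\chi]_j$ defines
compatible isometries between the spaces $\D_j$. This gives:

\begin{prop}\label{prop:iso}
The Koopman operators of all the $T_u$ are unitarily equivalent.
\end{prop}

From now on we identify the spaces $L^2(X^u)$ in this way. We shall use two
families of unitary operators which commute with $U$ and do not depend on $u$.

First, by \eqref{eq:refine}, the formula
$V_tU^n[f,\chi]_j=U^n[\tau_tf,\chi]_j$ defines a unitary operator $V_t$. It
satisfies
\begin{equation}\label{eq:module}
V_t(gF)=(g\circ Q_t)\,V_tF,\qquad g\in L^\infty(M).
\end{equation}
This is clear when $F\in\D_j$ and $g$ depends only on $(n,m_j)$ on $K_j$, and
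the general case follows by approximation.

Second, let $\ell\in E_k^*$. Adding $\ell\circ\pi_k\circ\cdots\circ\pi_{i-1}$
to $q_i$, for every $i\ge k$, defines a measure preserving involution $G_\ell$
of $X$ which commutes with $T$. Composition with $G_\ell$ acts on $\D_k(\chi)$
as multiplication by $(-1)^{\ell(\chi)}$.

\begin{lem}\label{lem:G}
A bounded function invariant under all the $G_\ell$ is measurable with respect
to $M$.
\end{lem}

\begin{proof}
After multiplication by a strictly positive function of $L^2(M)$, we may
assume that the function is in $L^2$. Its projection on $\D_k$ is invariant
under $G_\ell$ for $\ell\in E_k^*$, hence lies in $\D_k(0)\subset L^2(M)$. Let
$k\to\infty$.
\end{proof}

\subsection{Choice of the steps}\label{sub:steps}

There are three kinds of steps. For the first two kinds,
\[
C_j=\{10h_j7^i:\ 1\le i\le |C_j|\},
\]
and $C_j$ is divided into two halves $C_j^0$ and $C_j^1$ of equal size.

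\subsubsection{Translation step with parameter $t\in\R$}
Let $W=\Lambda^2E_j\oplus\Lambda^2E_j$, and let $\iota_0,\iota_1$ be the
inclusions of the two summands. Put
\[
E_{j+1}=E_j\oplus\Hom(E_j,W),
\]
and let $\pi_j$ be the first projection. For $\varepsilon=0,1$, the digits in
$C_j^\varepsilon$ are labelled by the bilinear maps $\beta:E_j\times E_j\to W$
such that
\[
\beta(\chi,\chi')+\beta(\chi',\chi)=\iota_\varepsilon(\chi\wedge\chi').
\]
There is such a map (take it triangular in a basis), so these maps form a
coset of the space of symmetric bilinear maps. In particular the two halves
have the same size. For the digit $c\in C_j^\varepsilon$ with label $\beta$,
put
\[
\varphi_c\chi=(\chi,\beta(\chi,\cdot)),\qquad \ell_c=0,\qquad
p(c)=p_\varepsilon:=e^{-t_*-\varepsilon t},
\]
where $t_*$ is the normalizing constant. Alternating forms are linear forms on
$\Lambda^2E_j$, so we can define $L_m\in W^*$ by
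$L_m\circ\iota_\varepsilon=B_j(m+t_*+\varepsilon t)$. Then
\[
B_{j+1}(m)\bigl((\chi,\gamma),(\chi',\gamma')\bigr)
=L_m\bigl(\gamma(\chi')+\gamma'(\chi)\bigr)
\]
is alternating and satisfies \eqref{eq:forms}.

The point of this step is that the image of a single vector does not reveal
$\varepsilon$. For $\psi\in E_{j+1}$, let
$C^\varepsilon_{j,\psi}=\{c\in C_j^\varepsilon:\varphi_c\pi_j\psi=\psi\}$. Then
\begin{equation}\label{eq:balance}
|C^0_{j,\psi}|=|C^1_{j,\psi}|.
\end{equation}
Indeed, if $\chi=\pi_j\psi$ is not zero, then $\beta\mapsto\beta(\chi,\cdot)$
sends the symmetric maps onto $\Hom(E_j,W)$, because the first row of a
symmetric matrix is arbitrary. It therefore takes every value equally often on
each coset. If $\chi=0$, the two sets are the whole halves when $\psi=0$ and
are empty otherwise.

\subsubsection{Sign step with parameter $\ell\in E_j^*$}
Here $|C_j|=2j$, and $\ell_c=\varepsilon\ell$ for $c\in C_j^\varepsilon$. We
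take $p$ uniform, $E_{j+1}=E_j$, $\varphi_c=\pi_j=\mathrm{id}$ and
$B_{j+1}(m)=B_j(m+\log|C_j|)$.

\subsubsection{Spacer step with integer parameters $r>a\ge2$}
These steps are needed only for Section \ref{sec:Poisson}. Put
\[
\bar C_j=\{7^i:1\le i\le r\}\cup\{7^i+7^{r+1}:1\le i\le a+1\}.
\]
The largest digit is $10h_j\bar c+1$ and the others are $10h_j\bar c$. We take
$\ell_c=0$, and the remaining data as in a sign step.

\subsubsection{Order of the steps}
Let $(t_k)$ list every rational number infinitely often, and let $(a_k)$ list
every integer $a\ge2$ infinitely often. The steps are grouped in consecutive
rounds $k=1,2,\dots$. Round $k$ consists of:
\begin{enumerate}
\item one translation step with parameter $t_k$, whose index we call $j_k$;
\item for each $\ell$ in a basis of $E_{j_k+1}^*$, $N_k$ sign steps with
parameter $\ell$;
\item $s_k^k$ spacer steps with parameters $a=a_k$ and $r=k(a_k+1)$, where
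$s_k=(k+1)(a_k+1)$ is the number of digits of each of them.
\end{enumerate}
Once step $j_k$ has been made, we choose $N_k$ so large that
\begin{equation}\label{eq:eta}
\eta_k:=6\sqrt{\frac{\dim E_{j_k+1}}{N_k}}
\quad\text{satisfies}\quad
2\eta_k\,|I_{j_k+1}|\,|E_{j_k+1}|^2\le\frac1k .
\end{equation}
This completes the construction.

At every step we have $p(c)\le2/|C_j|$. A nonzero integer is a difference of
two elements of $\bar C_j$ in at most one way at a translation or sign step,
and in at most $a+1$ ways at a spacer step. As $\dim E_j\to\infty$, it follows
that
\begin{equation}\label{eq:delta}
\delta_j:=\max_{d\neq0}\frac{|\bar C_j\cap(\bar C_j-d)|}{|C_j|}
\longrightarrow0 .
\end{equation}

\section{Spectral and mixing properties}

\subsection{Two elementary estimates}

Let $j$ be a translation or sign step. Given $A^0\subset C_j^0$ and
$A^1\subset C_j^1$ of the same cardinality $r\ge1$, consider the trigonometric
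polynomials
\[
D_\varepsilon(z)=r^{-1/2}\sum_{c\in A^\varepsilon}z^c,\qquad
P=D_0\overline{D_1}.
\]
We call $P$ the polynomial \emph{associated} with $(A^0,A^1)$. Note that
$|P|\le r$.

\begin{lem}\label{lem:poly}
Write $PD_0=R_0$ and $PD_1=D_0+R_1$. If $F'\in\D_{j+1}(\psi)$ is supported on
the levels $n\in I_j$ of $K_{j+1}$, then $R_\varepsilon(U)F'$ belongs to
$\D_{j+1}(\psi)$, is supported on $K_{j+1}\setminus K_j$, and has norm at most
$\sqrt2\,\|F'\|$.
\end{lem}

\begin{proof}
Each $R_\varepsilon$ is a sum of at most $r^3$ terms $r^{-3/2}z^{c+c'-c''}$,
indexed by distinct triples of digits with $c''\notin\{c,c'\}$. Distinct
powers of $7$ satisfy no nontrivial linear relation with integer coefficients
of modulus at most $6$. So the exponent $e=c+c'-c''$ is not a digit, and it
determines $c''$ and the unordered pair $\{c,c'\}$. Each exponent thus occurs
at most twice, and the squares of the coefficients of $R_\varepsilon$ add up
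to at most $2$. Finally, the exponents are multiples of $10h_j$ of modulus at
most $2\max C_j$. Hence the sets $I_j+e$ are contained in $I_{j+1}$, and are
disjoint from each other and from $I_j+C_j$.
\end{proof}

Let $\xi_j$ be the indicator of the subset $\{c_j\in C_j^0\}$ of $K_j$.

\begin{lem}\label{lem:average}
Let $F\in\D_i$. Let $J$ be a set of $N$ translation or sign steps $j\ge i$,
all with $p(C_j^0)=\theta$. For $j\in J$, let $\rho_j$ be supported on
$K_{j+1}\setminus K_j$, with $\|\rho_j\|\le2\|F\|$. Then, for any scalar
$\kappa$,
\[
\Bigl\|\frac1N\sum_{j\in J}(\kappa\xi_jF+\rho_j)-\kappa\theta F\Bigr\|
\le\frac{|\kappa|+2}{\sqrt N}\,\|F\|.
\]
\end{lem}

\begin{proof}
On $K_i$, the digits $c_j$, $j\ge i$, are independent of each other and of
$(n,m_i,q_i)$. So the functions $(\xi_j-\theta)F$ are orthogonal, with norm at
most $\|F\|$. The $\rho_j$ have disjoint supports.
\end{proof}

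\subsection{Simplicity of the spectrum}

The sign steps allow us to read the vector $\psi$ from the spectral variable.

\begin{lem}\label{lem:separate}
For each $k$ there is a Borel map $\psi_k$ from the circle to $E_{j_k+1}$ such
that, for all $\psi\in E_{j_k+1}$ and $F\in\D_{j_k+1}(\psi)$,
\[
\sigma_F\{z:\psi_k(z)\ne\psi\}\le\eta_k^2\,\|F\|^2 .
\]
\end{lem}

\begin{proof}
Let $j$ be a sign step of round $k$ with parameter $\ell$, and let
$P_j=D_0\overline{D_1}$ be associated with $(C_j^0,C_j^1)$. We have
$F\in\D_j(\psi)$, and \eqref{eq:refine} gives
\[
F=2^{-1/2}\bigl(D_0(U)+(-1)^{\ell(\psi)}D_1(U)\bigr)F',
\]
where $F'$ is as in Lemma \ref{lem:poly} and $\|F'\|=\|F\|$. The first summand
is $\xi_jF$. Therefore
\[
P_j(U)F=(-1)^{\ell(\psi)}\xi_jF+\rho_j,
\]
with $\rho_j$ as in Lemma \ref{lem:average}. Let $b_\ell$ be the average of
the $P_j$ over the $N_k$ sign steps of round $k$ with parameter $\ell$. Then
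\[
\int\Bigl|b_\ell-\tfrac12(-1)^{\ell(\psi)}\Bigr|^2d\sigma_F
\le\frac{9}{N_k}\|F\|^2 .
\]
Define $\psi_k(z)$ by requiring, for each $\ell$ in the chosen basis, that
$\ell(\psi_k(z))=0$ if and only if $\operatorname{Re}b_\ell(z)>0$. By
Chebyshev's inequality, the set where $\ell(\psi_k(z))\ne\ell(\psi)$ has
measure at most $36\|F\|^2/N_k$. Summing over the basis gives the result.
\end{proof}

With $\psi$ known, the two halves of a translation step can be compared.

\begin{prop}\label{prop:V}
For every $F\in\D$ and every rational $t$, we have $V_tF\in\Cyc(F)$.
\end{prop}

\begin{proof}
Take $k$ with $t_k=t$, so large that $F\in\D_j$, where $j=j_k$. Write
\[
F=\sum_{n\in I_j}\sum_{\chi\in E_j}U^n[f_{n,\chi},\chi]_j ,
\]
and let $F_\psi$ be the component of $F$ in $\D_{j+1}(\psi)$. Let $r_\psi$ be
the common cardinality in \eqref{eq:balance}. If $r_\psi=0$, then $F_\psi=0$
and we put $P_\psi=0$. Otherwise let $P_\psi=D_0\overline{D_1}$ be associated
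with $(C^0_{j,\psi},C^1_{j,\psi})$. By \eqref{eq:refine},
\[
F_\psi=\sqrt{r_\psi p_0}\,D_0(U)F'_\psi+\sqrt{r_\psi p_1}\,D_1(U)V_tF'_\psi,
\qquad
F'_\psi=\sum_{n\in I_j}U^n[\tau_{t_*}f_{n,\pi_j\psi},\psi]_{j+1}.
\]
In particular $\|F_\psi\|^2=r_\psi(p_0+p_1)\|F'_\psi\|^2$. Since
$p_1=e^{-t}p_0$, Lemma \ref{lem:poly} gives
\[
P_\psi(U)F_\psi=\sqrt{r_\psi p_1}\,D_0(U)V_tF'_\psi+\rho_{j,\psi}
=e^{-t/2}\xi_jV_tF_\psi+\rho_{j,\psi}.
\]
Here $\rho_{j,\psi}\in\D_{j+1}(\psi)$ is supported on $K_{j+1}\setminus K_j$,
and
\[
\|\rho_{j,\psi}\|\le\sqrt{2r_\psi}\,(\sqrt{p_0}+\sqrt{p_1})\|F'_\psi\|
\le2\|F_\psi\|.
\]
The spaces $\D_{j+1}(\psi)$ are orthogonal, so summing over $\psi$ yields
\begin{equation}\label{eq:signal}
\sum_\psi P_\psi(U)F_\psi=e^{-t/2}\xi_jV_tF+\rho_j,\qquad
\|\rho_j\|\le2\|F\| .
\end{equation}

Now define the bounded function $\Phi_k(z)=P_{\psi_k(z)}(z)$. It differs from
$P_\psi$ by at most $2|C_j|\le2|I_{j+1}|$, and only where $\psi_k\neq\psi$. By
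Lemma \ref{lem:separate} and \eqref{eq:eta},
\[
\Bigl\|\Phi_k(U)F-\sum_\psi P_\psi(U)F_\psi\Bigr\|
\le2|I_{j+1}|\,\eta_k\sum_\psi\|F_\psi\|\le\frac{\|F\|}{k}.
\]
The vectors $\Phi_k(U)F$ lie in $\Cyc(F)$. Apply Lemma \ref{lem:average} to
$V_tF$, with $\kappa=e^{-t/2}$ and $\theta=1/(1+e^{-t})$. By
\eqref{eq:signal}, the Ces\`aro means of these vectors along the large $k$
with $t_k=t$ converge to $V_tF/(2\cosh(t/2))$.
\end{proof}

\begin{thm}\label{thm:simple}
For every $u$, the transformation $T_u$ has simple spectrum.
\end{thm}

\begin{proof}
Fix $k$ and put $i=j_k+1$. For $f\in L^2(\R)$, let
$F_f=\sum_{\psi\in E_i}[f,\psi]_i$. Let $g(m)=e^{-m^2}$. The Fourier transform
of $g$ does not vanish, so its rational translates span a dense subspace of
$L^2(\R)$. By Proposition \ref{prop:V}, $\Cyc(F_g)$ contains every $F_f$.

It thus contains $\Pi_\psi F_f$, where $\Pi_\psi$ is the spectral projection
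of $U$ on the set $\{\psi_k=\psi\}$. Lemma \ref{lem:separate}, applied to each
summand of $F_f$, gives
\[
\|\Pi_\psi F_f-[f,\psi]_i\|\le|E_i|\,\eta_k\|f\| .
\]
A unit vector of $\D_i$ is a sum of $|I_i||E_i|$ terms $U^n[f,\psi]_i$ with
$\|f\|\le1$. By \eqref{eq:eta}, its distance to $\Cyc(F_g)$ is at most $1/k$.
We conclude with Lemma \ref{lem:KS}.
\end{proof}

\subsection{Ergodicity and zero type}

We first record what a return time says about the digits.

\begin{lem}\label{lem:digits}
Let $y=(c_i)$ and $y'=(c'_i)$ be in $Y_k$, with $y'=T_Y^ny$ and $n\ne0$. There
is a largest index $j$ with $c_j\ne c'_j$. Both $j$ and $\bar c'_j-\bar c_j$
are determined by $n$, and $|n|\le h_{j+1}$.
\end{lem}

\begin{proof}
The equality $y'=T_Y^ny$ means that $c_i=c_i'$ for all large $i$ and that
$n=\sum_i(c'_i-c_i)$. Each partial sum $c_k+\dots+c_{i-1}$ lies in $[0,h_i]$,
and likewise for $y'$. Hence
\[
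|n-10h_j(\bar c'_j-\bar c_j)|\le2h_j,\qquad 8h_j\le|n|\le h_{j+1}.
\]
The second relation determines $j$, and the first then determines
$\bar c'_j-\bar c_j$.
\end{proof}

\begin{prop}\label{prop:erg}
For every $u$, the transformation $T_u$ is ergodic, conservative and of zero
type.
\end{prop}

\begin{proof}
Let $g$ be a bounded invariant function. Multiplication by $g$ commutes with
$U$, hence with all the $G_\ell$ and $V_t$ by Theorem \ref{thm:simple}. By
Lemma \ref{lem:G}, $g$ is a function on $M$. By \eqref{eq:module} it is
invariant under the flow $(Q_t)$, so it is a function on $Y$. On $Y_1$ it is
unaffected by changing finitely many digits, hence constant by Kolmogorov's
zero-one law. Every orbit of $T_Y$ meets $Y_1$, so $T$ is ergodic. An ergodic
automorphism of a non-atomic space is conservative.

Let $F=[f,\chi]_k$, $F'=[f',\chi']_k$ and $n\ne0$. If $X_k\cap T^{-n}X_k$ is
not empty, then by Lemma \ref{lem:digits} it is contained in a set
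$\{\bar c_j+d\in\bar C_j\}$, where $j\ge k$ and $d\neq0$ depend only on $n$.
Consequently
\[
|\langle U^nF,F'\rangle|\le\sqrt{2\delta_j}\,\|F\|\,\|F'\| .
\]
As $|n|\to\infty$ we have $j\to\infty$, and \eqref{eq:delta} applies. The
translates under $U$ of such functions span a dense subspace, so $U^n\to0$
weakly.
\end{proof}

\section{Centralizer and dilations}

\subsection{Maps between members of the family}

If $v(m+t)=u(m)$ for all $m$, then by induction the forms $B_j$ built from $v$
and from $u$ satisfy the same relation. Adding $t$ to every $m_i$ is then an
isomorphism from $T_u$ to $T_v$ which multiplies the measure by $e^t$. We
prove a converse, starting with the action on the common factor $M$.

\begin{lem}\label{lem:base}
Let $S:X^u\to X^v$ be nonsingular, with $ST_u=T_vS$. There are $n\in\Z$ and
$t\in\R$ such that $S$ induces $T^nQ_t$ on $M$.
\end{lem}

\begin{proof}
After removing an invariant null set, $S$ intertwines everywhere. After
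composing it with a power of $T_u$, the set
$A=\{x\in X_1^u:Sx\in X_1^v\}$ has positive measure.

Give $X^u_1$ an equivalent probability whose density depends only on $m_1$.
Say that $x$ and $x'$ are $j$-equivalent if their coordinates of index greater
than $j$ agree, and $p(c_i)=p(c'_i)$ for $i\le j$. These finite equivalence
relations increase with $j$. Equivalent points lie on the same orbit and have
the same $m_1$, so the conditional measures on the classes are uniform. By the
reverse martingale theorem, for almost every $x\in A$, the proportion of $A$
in the $j$-class of $x$ has a positive limit.

Fix such an $x$, with digits $c_i$, and let $c_i^*$ be the digits of $Sx$. Let
$\Gamma_j$ be the set of $j$-th digits of the points of $A$ in the $j$-class
of $x$. On that class, the $j$-th digit is uniformly distributed on at least
half of $C_j$. Therefore $\liminf_j|\Gamma_j|/|C_j|>0$.

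Let $c'\in\Gamma_j\setminus\{c_j\}$ be the $j$-th digit of a point
$T_u^nx\in A$ of this class. Both $Sx$ and $T_v^nSx$ lie in $X_1^v$. Applying
Lemma \ref{lem:digits} to the two pairs of points, we get
\[
\bar c'+(\bar c_j^*-\bar c_j)\in\bar C_j .
\]
This also holds for $c'=c_j$. So $c_j^*\ne c_j$ implies
$|\Gamma_j|\le\delta_j|C_j|$, and \eqref{eq:delta} shows that $c_j^*=c_j$ for
all large $j$.

Hence, for some $n$, the points $Sx$ and $T_u^nx$ have the same image in $Y$
on a set of positive measure. This set is invariant, thus conull. The
difference $m_j(Sx)-m_j(T_u^nx)$ is then independent of $j$ for large $j$. It
is an invariant function of $x$, hence a constant $t$.
\end{proof}

\begin{prop}\label{prop:maps}
Let $S:X^u\to X^v$ be nonsingular, with $ST_u=T_vS$. Then $S$ is invertible,
it multiplies the measure by a constant $e^t$, and the function
$m\mapsto v(m+t)+u(m)$ is almost everywhere constant.
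\end{prop}

\begin{proof}
By Lemma \ref{lem:base}, we may assume that $S$ induces $Q_t$ on $M$. The
image of $\mu$ under $S$ is invariant and absolutely continuous, and it agrees
with $e^{-t}\mu$ on the $\sigma$-finite factor $M$. By ergodicity it equals
$e^{-t}\mu$. So $\widehat SF=e^{t/2}F\circ S$ is an isometry. Under the
identification of Proposition \ref{prop:iso}, it belongs to the commutant of
$U$, which is an Abelian von Neumann algebra. Thus $\widehat S$ is unitary and
$S$ is invertible. Moreover $\widehat S$ commutes with every $V_r$, and
$SG_\ell=G_\ell S$ for every $\ell$.

For $\chi\in E_1$, let $\zeta_\chi^u$ be $(-1)^{q_1(\chi)}$ on $X_1^u$ and $0$
elsewhere. Define $\zeta_\chi^v$ likewise, and put
\[
w_\chi=(\zeta^v_\chi\circ S)\,\zeta^u_\chi .
\]
For $\ell\in E_k^*$, composition with $G_\ell$ multiplies both $\zeta_\chi^u$
and $\zeta_\chi^v$ by the sign
$(-1)^{\ell(\varphi_{c_{k-1}}\cdots\varphi_{c_1}\chi)}$. This sign depends
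only on the digits, which $S$ preserves. So $w_\chi$ is invariant under all
the $G_\ell$, and it is a function on $M$ by Lemma \ref{lem:G}.

We have $\widehat S[f,\chi]_1=w_\chi[\tau_tf,\chi]_1$. Since $\widehat S$
commutes with $V_r$, formula \eqref{eq:module} gives
$w_\chi\circ Q_r=w_\chi$ for every $r$. Hence, on $X_1^u$, the function
$w_\chi$ depends only on the digits.

The values of $q_1$ at the three nonzero vectors of $E_1$ add up to $u(m_1)$
on $X_1^u$, and to $v(m_1)$ on $X_1^v$. Therefore, on $X_1^u$,
\[
\prod_{\chi\ne0}w_\chi=(-1)^{v(m_1+t)+u(m_1)} .
\]
The left side depends only on the digits and the right side only on $m_1$.
These variables have a product distribution, so both sides are constant.
\end{proof}

\subsection{Dilation groups}

We can now state our main result.

\begin{thm}\label{thm:main}
There is a Rajchman probability measure $\sigma$ on the circle with the
following property. For every closed subgroup $H$ of $\R_+^*$, there is a
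conservative ergodic infinite measure preserving automorphism $T_H$, with
simple spectrum of type $\sigma$, such that $\Delta(T_H)=H$.

In particular $T_{\R_+^*}$ is squashable and has simple spectrum, while the
spectrally isomorphic transformation $T_{\{1\}}$ is not squashable.
\end{thm}

\begin{proof}
Let $T_H=T_{u_H}$, where
\[
u_H=\begin{cases}
0&\text{if }H=\R_+^*,\\
1_{[0,\lambda/3)+\lambda\Z}&\text{if }H=e^{\lambda\Z},\ \lambda>0,\\
1_{[0,1)}&\text{if }H=\{1\}.
\end{cases}
\]
The spectral and ergodic properties follow from Proposition \ref{prop:iso},
Theorem \ref{thm:simple} and Proposition \ref{prop:erg}.

If $e^t\in H$, then $t$ is a period of $u_H$, so $e^t\in\Delta(T_H)$.
Conversely, by Proposition \ref{prop:maps}, any nonsingular map commuting with
$T_H$ is invertible, and its dilation $e^t$ is such that $u_H(\cdot+t)+u_H$ is
almost everywhere constant. The set $\{u_H=1\}$ has density at most $1/3$, so
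the constant is $0$. This forces $e^t\in H$.
\end{proof}

\begin{rem}
The functions $u=1_{[0,b)}$, $b>0$, give in the same way a continuum of
pairwise non-isomorphic, non-squashable transformations with simple spectrum
of type $\sigma$. All of them have the squashable factor $M$.
\end{rem}

\section{Poisson suspensions and stable processes}\label{sec:Poisson}

\subsection{Symmetric tensor powers}

\begin{prop}\label{prop:Fock}
The convolution powers $\sigma^{*n}$, $n\ge1$, are mutually singular, and
every symmetric tensor power of $U$ has simple spectrum.
\end{prop}

\begin{proof}
Let $j$ be a spacer step of round $k$, with parameters $a_k$ and $r$. Put
\[
d_j=10h_j7^{r+1},\qquad w_k(z)=\frac{a_k+\bar z}{s_k}.
\]
There are $a_k$ pairs of digits with $c'-c=d_j$ and one pair with
$c'-c=d_j+1$. All other pairs satisfy $|c'-c-d_j|>2h_j$. So \eqref{eq:refine}
gives
\[
\langle U^{d_j}F,F'\rangle=\langle w_k(U)F,F'\rangle,\qquad F,F'\in\D_j .
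\]
Let $F\in\D_{j_k}$, and let $j<j'$ be spacer steps of round $k$. We have
$w_k(U)F\in\D_j$ and $U^{d_j}F\in\D_{j'}$. Applying the last formula at $j$
and at $j'$, we obtain
\[
\int z^{d_j}\,\overline{w_k}\,d\sigma_F
=\int z^{d_{j'}}\,\overline{w_k}\,d\sigma_F
=\int z^{d_{j'}-d_j}\,d\sigma_F
=\int|w_k|^2\,d\sigma_F .
\]
Consequently, for unit vectors $F_1,\dots,F_n\in\D_{j_k}$, the $s_k^k$
functions
\[
(z_1\cdots z_n)^{d_j}-\prod_{i=1}^nw_k(z_i)
\]
are orthogonal in $L^2(\sigma_{F_1}\otimes\cdots\otimes\sigma_{F_n})$, with
norm at most $1$. Let $g_k(z)$ be the average of $z^{d_j}$ over the spacer
steps of round $k$. In this $L^2$ space,
\[
\Bigl\|s_k^n\,g_k(z_1\cdots z_n)-\prod_{i=1}^n(a_k+\bar z_i)\Bigr\|^2
\le s_k^{2n-k},
\]
which is summable in $k$. The measure $\sigma$ is equivalent to a countable
convex combination of measures $\sigma_F$ with $F\in\D$. Hence, for
$\sigma^{\otimes n}$-almost every point and every integer $a\ge2$,
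\[
\lim_{k\to\infty,\ a_k=a}s_k^n\,g_k(z_1\cdots z_n)
=\prod_{i=1}^n(a+\bar z_i)\ne0 .
\]

Since $s_k\to\infty$, for a given $z$ there is at most one $n$ such that
$s_k^ng_k(z)$ has a finite nonzero limit along $\{k:a_k=2\}$. This proves the
first assertion. The limits for all $a$ determine the polynomial
$\prod_i(a+\bar z_i)$. So the unordered family $(z_1,\dots,z_n)$ is almost
everywhere a Borel function of the product $z_1\cdots z_n$. As $U$ has simple
spectrum, this is the second assertion.
\end{proof}

\subsection{Changing the intensity}

The Poisson suspension $T_*$ of $(X,\mu,T)$ is the probability preserving map
induced by $T$ on the Poisson point process of intensity $\mu$. Its Koopman
operator is the direct sum of the symmetric tensor powers of $U$, and it is
mixing when $T$ is of zero type.

We use two results of Roy \cite[Proposition 5.2 and Theorem 5.6]{Roy09}. They
apply to bases with simple spectrum whose maximal spectral type $\sigma$ is
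singular to $\sigma^{*n}$ for all $n\ge2$.
\begin{enumerate}
\item[(R1)] Every isomorphism between the suspensions of two such bases with
the same $\sigma$ is induced by a measure preserving isomorphism of the bases.
\item[(R2)] The factor of $T_*$ generated by the stochastic integral of a real
function $f$ is the Poissonian factor associated with the $\sigma$-algebra
generated by the $f\circ T^n$, $n\in\Z$.
\end{enumerate}

\begin{thm}\label{thm:Poisson}
For a closed subgroup $H\subset\R_+^*$ and $c>0$, let $\mathcal P(H,c)$ be the
Poisson suspension of $T_H$ with intensity $c\mu$. These systems are mixing
and all have the same simple spectrum. Moreover $\mathcal P(H,c)$ and
$\mathcal P(H',c')$ are isomorphic if and only if $H=H'$ and $c/c'\in H$.
\end{thm}

\begin{proof}
The first statement follows from Propositions \ref{prop:erg} and
\ref{prop:Fock}, the measure $\sigma$ being continuous. By (R1), the two
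suspensions are isomorphic if and only if some isomorphism from $T_H$ to
$T_{H'}$ multiplies $\mu$ by $c/c'$. Isomorphic bases have the same dilation
group, so Theorem \ref{thm:main} finishes the proof.
\end{proof}

\subsection{Stable processes}

L\'evy measures of stationary stable processes are Maharam systems
\cite{Roy12}. The transformation $T_{\R_+^*}$ thus gives stable processes with
simple spectrum.

\begin{cor}
There is a mixing probability preserving automorphism with simple spectrum
which, for every $0<\alpha<2$, is generated by a non-degenerate stationary
symmetric $\alpha$-stable process.
\end{cor}

\begin{proof}
Take $u=0$, so that the flow $(Q_t)$ acts on $X$. Fix $\chi\ne0$ in $E_1$ and
put
\[
f_\alpha=e^{-m_1/\alpha}(-1)^{q_1(\chi)}\ \text{ on }X_1,\qquad
f_\alpha=0\ \text{ elsewhere}.
\]
We have $\int\min(f_\alpha^2,1)\,d\mu<\infty$. The stochastic integrals of the
$f_\alpha\circ T^n$, taken with symmetric truncation, therefore form a
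stationary infinitely divisible process without Gaussian part. Its L\'evy
measure is the image of $\mu$ under $x\mapsto(f_\alpha(T^nx))_{n\in\Z}$.

This measure is symmetric, because $f_\alpha\circ G_\ell=-f_\alpha$ for
$\ell\in E_1^*$ with $\ell(\chi)=1$. It is homogeneous of index $\alpha$,
because $f_\alpha\circ Q_t=e^{-t/\alpha}f_\alpha$ and $Q_t$ has dilation
$e^t$. So the process is symmetric $\alpha$-stable.

Since $f_\alpha=\operatorname{sgn}(f_1)|f_1|^{1/\alpha}$, the $\sigma$-algebra
generated by the $f_\alpha\circ T^n$ does not depend on $\alpha$. By (R2), all
these processes generate the same factor of $\mathcal P(\R_+^*,1)$. This
factor is mixing and has simple spectrum by Theorem \ref{thm:Poisson}.
\end{proof}

\end{document}
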